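# A short proof of the Dereich–Lifshits theorem on randomly centered small balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ have a centered Gaussian law $\mu$ on a separable Banach space, and let $\ell_\varepsilon=-\log\mu(B(X,\varepsilon))$. Dereich and Lifshits proved, under a doubling condition, that $\ell_\varepsilon$ is almost surely equivalent to its median as $\varepsilon\downarrow0$. We prove this in under a page and without the doubling condition. Hölder's inequality and the Gaussian Poincaré inequality give $\operatorname{Var}\sqrt{2\ell_\varepsilon}\le1$, and monotonicity in $\varepsilon$ does the rest.

## 1. Introduction

Let $E$ be a separable Banach space, $\mu\ne\delta_0$ a centered Gaussian measure on $E$, and $X$ a random vector with law $\mu$. Write $B(x,\varepsilon)$ for the closed ball, and set
$$
\varphi(\varepsilon)=-\log\mu(B(0,\varepsilon)),\qquad
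\ell_\varepsilon=-\log\mu(B(X,\varepsilon)),\qquad
\varphi_*(\varepsilon)=\mathbb E\,\ell_\varepsilon .
$$
Let $m_\varepsilon$ be any median of $\ell_\varepsilon$. We write $f\sim g$ if $f/g\to1$. (For $\mu=\delta_0$ all these quantities vanish.)

### Previous results

Dereich [5] found a deterministic equivalent of $\ell_\varepsilon$ when $E$ is a Hilbert space. For Banach spaces, the main theorem of Dereich and Lifshits [7, Theorem 3.2] is the following. *If, for some $\nu<\infty$,*
$$
\varphi(\varepsilon)\le\nu\,\varphi(2\varepsilon)\quad\text{for all small }\varepsilon, \tag{D}
$$
*then $\ell_\varepsilon/m_\varepsilon\to1$ almost surely as $\varepsilon\downarrow0$.*

I know of no proof in this generality other than theirs. Related later work treats Brownian motion in random tubes [9] and centered small balls without regularity assumptions [10]. The proof in [7] has six stages.

1. The Gaussian isoperimetric inequality shows that a certain enlarged ball $V_\varepsilon$ has measure close to one.
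2. Borell's shift inequality bounds $\mu(B(x,2\varepsilon))$ from below for $x\in V_\varepsilon$.
3. The Kuelbs–Li shift inequality [8] and normal tail estimates show that $\log\mu(B(\cdot,2\varepsilon))$ is $8\sqrt{\varphi(\varepsilon)}$-Lipschitz on $V_\varepsilon$ in Cameron–Martin directions.
4. Gaussian concentration is applied, in a form suited to functions that are Lipschitz only on a subset.
5. A separate almost sure bound [7, Theorem 2.1] and Anderson's inequality compare $m_\varepsilon$ with $\varphi(\varepsilon)$.
6. The radii are grouped into blocks, and the Borel–Cantelli lemma is applied.

Condition (D) enters because this argument compares balls of radii $\varepsilon$ and $2\varepsilon$.

### What is new

**Theorem 1.** *For every centered Gaussian measure $\mu\neq\delta_0$ on $E$ and every $\varepsilon>0$, the mean $\varphi_*(\varepsilon)$ is finite and*
$$
\operatorname{Var}\sqrt{2\ell_\varepsilon}\le1 .
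$$
*Moreover, almost surely,*
$$
\ell_\varepsilon\sim m_\varepsilon\sim\varphi_*(\varepsilon)\qquad\text{as }\varepsilon\downarrow0 .
$$

The idea is to work with $\sqrt{2\ell_\varepsilon}$ instead of $\ell_\varepsilon$. As a function of the center, it is 1-Lipschitz in Cameron–Martin directions on the whole space. Stages 1–5 are then replaced by one use of Hölder's inequality and one use of the Poincaré inequality. There is no exceptional set, no second radius and no comparison with $\varphi$. Isoperimetry, convexity and exponential tail bounds are not used.

Dropping (D) enlarges the scope of the theorem. For example, let $X=(\xi_k/\log k)_{k\ge2}$ in $c_0$, with independent standard normal $\xi_k$. The coordinates $k\le e^{1/\varepsilon}$ give $\varphi(\varepsilon)\ge b\,e^{1/\varepsilon}$ for some $b>0$ and all small $\varepsilon$, whereas (D) allows only polynomial growth.

The Lipschitz property itself is a known phenomenon. For heat semigroups it is an observation of M. Hino, recorded in [1, §1], and it is closely related to Wang's Harnack inequality [11] and to [8]. A change of measure followed by Hölder's inequality is a standard route to such Harnack inequalities. The grouping of radii into blocks is adapted from [7]. The contribution here is the resulting proof, the uniform variance bound and the removal of (D).

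Section 2 proves Theorem 1 from two textbook facts, and Section 3 recalls the proof of the second of them. Section 4 is not needed for Theorem 1. It gives a rate of convergence, an improved comparison with $\varphi$, and a short derivation of the quantization theorem of [7].

## 2. Proof of Theorem 1

Let $(H,|\cdot|)$ be the Cameron–Martin space of $\mu$. Call a Borel function $f:E\to[0,\infty]$ *$H$-Lipschitz* if it is finite $\mu$-almost everywhere and
$$
f(x)\le f(x+h)+|h|\qquad\text{for all }x\in E,\ h\in H.
$$
We use the following two facts; see [2, §2.4 and §5.5].

**Cameron–Martin formula.** For each $h\in H$ there is a function $\hat h$, with law $N(0,|h|^2)$ under $\mu$, such that $\mu(A+h)=\int_Ae^{-\hat h-|h|^2/2}\,d\mu$ for all Borel sets $A$.

**Poincaré inequality.** If $f$ is $H$-Lipschitz, then $f(X)\in L^2$ and $\operatorname{Var}f(X)\le1$.

Put $R_\varepsilon=\sqrt{2\ell_\varepsilon}$ and $c_\varepsilon=\mathbb ER_\varepsilon$.

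### Step 1. The variance is at most one

For a Borel set $A$, let $\rho(A)=\sqrt{-2\log\mu(A)}\in[0,\infty]$. We claim that
$$
\rho(A)\le\rho(A+h)+|h|\qquad(h\in H). \tag{1}
$$
Write $t=|h|$. We may assume $0<t<\rho(A)$. Take a real number $a$ with $t<a<\rho(A)$, so that $\mu(A)\le e^{-a^2/2}$. The Cameron–Martin density has $L^p(\mu)$-norm $e^{(p-1)t^2/2}$. Hölder's inequality with $p=a/t$ therefore gives
$$
\mu(A+h)\le\mu(A)^{1-1/p}\,e^{(p-1)t^2/2}\le e^{-a(a-t)/2}\,e^{t(a-t)/2}=e^{-(a-t)^2/2}.
$$
Thus $\rho(A+h)\ge a-t$, and letting $a\uparrow\rho(A)$ proves (1).

The function $x\mapsto\rho(B(x,\varepsilon))$ is Borel by Fubini's theorem. It is finite on the support of $\mu$, which has full measure. By (1) it is $H$-Lipschitz. Its value at $X$ is $R_\varepsilon$, so the Poincaré inequality gives
$$
R_\varepsilon\in L^2,\qquad\operatorname{Var}R_\varepsilon\le1. \tag{2}
$$

### Step 2. Monotonicity gives almost sure convergence

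The measure $\mu$ has no atoms, since some continuous linear functional has a nondegenerate normal law. Hence $R_\varepsilon\uparrow\infty$ as $\varepsilon\downarrow0$, and $c_\varepsilon\uparrow\infty$ by monotone convergence.

For integers $n\ge1$, define
$$
T_n=\{\varepsilon>0:\lfloor c_\varepsilon\rfloor=n\},\qquad
\Delta_n=\sup_{\varepsilon\in T_n}|R_\varepsilon-n|,
$$
with $\Delta_n=0$ if $T_n$ is empty. Each $T_n$ is an interval, and (2) gives $\mathbb E(R_\varepsilon-n)^2\le2$ for $\varepsilon\in T_n$.

Since $R_\varepsilon$ is monotone, the supremum of $(R_\varepsilon-n)^2$ over a compact subinterval of $T_n$ is attained at one of the two endpoints. It therefore has expectation at most $4$. Exhausting $T_n$ by an increasing sequence of compact intervals gives $\mathbb E\Delta_n^2\le4$, so
$$
\mathbb E\sum_{n\ge1}(\Delta_n/n)^2<\infty .
$$
Hence $\Delta_n/n\to0$ almost surely. This means that $R_\varepsilon\sim\lfloor c_\varepsilon\rfloor\sim c_\varepsilon$, that is, $\ell_\varepsilon\sim c_\varepsilon^2/2$ almost surely.

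Finally, $\sqrt{2m_\varepsilon}$ is a median of $R_\varepsilon$, so it lies within $2$ of $c_\varepsilon$ by (2) and Chebyshev's inequality. Also, (2) gives
$$
c_\varepsilon^2\le2\varphi_*(\varepsilon)\le c_\varepsilon^2+1. \tag{3}
$$
Thus $m_\varepsilon\sim c_\varepsilon^2/2\sim\varphi_*(\varepsilon)$. ∎

## 3. The Poincaré inequality

For completeness, here is the classical proof of the form used above.

Let $\xi$ be standard normal in $\mathbb R^n$, and let $g:\mathbb R^n\to\mathbb R$ be bounded and 1-Lipschitz. Let $g_\alpha$ be its coefficients in the orthonormal Hermite basis. By integration by parts, the Hermite coefficients of $\partial_ig$ are the numbers $\sqrt{\alpha_i}\,g_\alpha$ with $\alpha_i\ge1$. Hence
$$
\operatorname{Var}g(\xi)=\sum_{\alpha\ne0}g_\alpha^2\le\sum_{i,\alpha}\alpha_i\,g_\alpha^2=\mathbb E|\nabla g(\xi)|^2\le1 .
$$

Next, represent $X$ as the almost surely convergent series $\sum_i\xi_ie_i$, where $(e_i)$ is an orthonormal basis of $H$ and the $\xi_i$ are independent standard normal variables [2, Theorem 3.5.1]. If $f$ is bounded and $H$-Lipschitz, then
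$$
g_n(u)=\mathbb E\,f\Big(\sum_{i\le n}u_ie_i+\sum_{i>n}\xi_ie_i\Big)
$$
is 1-Lipschitz on $\mathbb R^n$. The martingale $g_n(\xi_1,\dots,\xi_n)$ converges to $f(X)$ almost surely and in $L^2$. So $\operatorname{Var}f(X)\le1$.

For general $f$, apply this to $\min(f,k)$ and let $k\to\infty$. If $X'$ is an independent copy of $X$, Fatou's lemma gives $\mathbb E(f(X)-f(X'))^2\le2$. By Fubini's theorem $f(X)\in L^2$, and then $\operatorname{Var}f(X)\le1$. ∎

## 4. Complements

In this section we also use the Gaussian concentration inequality [4, Theorem 5.5]. It states that $\mathbb Ee^{\lambda(g(\xi)-\mathbb Eg(\xi))}\le e^{\lambda^2/2}$ for every 1-Lipschitz $g$ on $\mathbb R^n$ and every real $\lambda$. The two approximations of Section 3 and Fatou's lemma extend it to $H$-Lipschitz functions. By Step 1 and Markov's inequality,
$$
\mathbb Ee^{\lambda(R_\varepsilon-c_\varepsilon)}\le e^{\lambda^2/2},\qquad
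\mathbb P(|R_\varepsilon-c_\varepsilon|>t)\le2e^{-t^2/2}\quad(t\ge0). \tag{4}
$$

**Proposition 2.** *Let $\mu$ be as in Theorem 1.*

*(a) Almost surely, $\ell_\varepsilon=\varphi_*(\varepsilon)+O\big(\sqrt{\varphi_*(\varepsilon)\log\varphi_*(\varepsilon)}\big)$ as $\varepsilon\downarrow0$.*

*(b) For $1\le p<\infty$, $\|\ell_\varepsilon-\varphi_*(\varepsilon)\|_{L^p}=O\big(\sqrt{\varphi_*(\varepsilon)}\big)$ as $\varepsilon\downarrow0$.*

*(c) For all $\varepsilon>0$,*
$$
\varphi(\varepsilon/\sqrt2)\le\varphi_*(\varepsilon)\le2\varphi(\varepsilon/\sqrt2)+\tfrac12 .
$$

Part (b) gives [7, Theorem 4.2] with a rate and without (D). The lower bound in (c) and its proof are from [7, Corollary 4.4]. The upper bound, together with Theorem 1, replaces $2\varphi(\varepsilon/2)$ by $2\varphi(\varepsilon/\sqrt2)$ in [7, Theorem 2.1]. In particular, it improves the bound $\mathcal K\le8\mathcal K_0$ for the Brownian constants in [7, Remark 6.2] to $\mathcal K\le4\mathcal K_0$.

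*Proof.* (a) The endpoint argument of Step 2 and (4) give $\mathbb P(\Delta_n>1+t)\le4e^{-t^2/2}$. Take $t=2\sqrt{\log n}$ and apply the Borel–Cantelli lemma. Then $R_\varepsilon=c_\varepsilon+O(\sqrt{\log c_\varepsilon})$ almost surely. Square this and use (3).

(b) By (4), each moment of $|R_\varepsilon-c_\varepsilon|$ is bounded uniformly in $\varepsilon$. Now use (3) and the identity
$$
2\ell_\varepsilon-c_\varepsilon^2=(R_\varepsilon-c_\varepsilon)^2+2c_\varepsilon(R_\varepsilon-c_\varepsilon).
$$

(c) Since $X-X'$ has the law of $\sqrt2X$,
$$
\mathbb Ee^{-\ell_\varepsilon}=\mathbb P(\|X-X'\|\le\varepsilon)=e^{-\varphi(\varepsilon/\sqrt2)}.
$$
Jensen's inequality gives the lower bound. For the upper bound, $(R_\varepsilon-c_\varepsilon/2)^2\ge0$ gives $\ell_\varepsilon\ge c_\varepsilon R_\varepsilon/2-c_\varepsilon^2/8$. By (4) with $\lambda=-c_\varepsilon/2$,
$$
\mathbb Ee^{-\ell_\varepsilon}\le e^{c_\varepsilon^2/8}\,\mathbb Ee^{-c_\varepsilon R_\varepsilon/2}\le e^{-c_\varepsilon^2/4}.
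$$
Hence $c_\varepsilon^2\le4\varphi(\varepsilon/\sqrt2)$, and (3) finishes the proof. ∎

We turn to quantization. Let $X,Y_1,Y_2,\dots$ be independent with law $\mu$, and set
$$
Z_r=\min_{i\le\lfloor e^r\rfloor}\|X-Y_i\|,\qquad D(r,s)=(\mathbb EZ_r^s)^{1/s}.
$$

**Corollary 3** ([7, Theorem 5.1]). *Suppose that $\varphi(\varepsilon)\ge\tilde\nu\,\varphi(2\varepsilon)$ for some $\tilde\nu>1$ and all small $\varepsilon$. Let $\varepsilon_r\to0$ satisfy $\varphi_*(\varepsilon_r)\sim r$ as $r\to\infty$. Then $D(r,s)\sim\varepsilon_r$ for every $s>0$.*

In [7], $\varepsilon_r=\psi^{-1}(r)$ for a convex bijection $\psi$ of $(0,\infty)$ with $\psi(\varepsilon)\sim\ell_\varepsilon$ in probability. Theorem 1 gives $\psi\sim\varphi_*$, so that choice is covered. The proof below does not need the quantization bound of [6] used in [7].

*Proof.* Choose an integer $k\ge1$ with $\tilde\nu^k\ge8$. By Proposition 2(c), for small $\varepsilon$,
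$$
\varphi_*(2^k\varepsilon)\le\tfrac14\varphi(\varepsilon/\sqrt2)+\tfrac12\le\tfrac12\varphi_*(\varepsilon).
$$
Gaussian measures are log-concave [3], so $\varepsilon\mapsto-\log\mu(B(x,\varepsilon))$ is convex for every $x$. Hence $\varphi_*$ is convex. Fix $q\in(1,2)$. Interpolating between $\varepsilon$ and $2^k\varepsilon$ gives a constant $\theta\in(0,1)$ such that
$$
\varphi_*(q\varepsilon)\le\theta\,\varphi_*(\varepsilon)\quad\text{for all small }\varepsilon. \tag{5}
$$

*Lower bound.* By (5) and Theorem 1, $\liminf_{r\to\infty}\ell_{\varepsilon_r/q}/r\ge1/\theta>1$ almost surely. A union bound and dominated convergence give
$$
\mathbb P(Z_r\le\varepsilon_r/q)\le\mathbb E\min\{1,\exp(r-\ell_{\varepsilon_r/q})\}\to0 .
$$
Thus $\liminf D(r,s)/\varepsilon_r\ge1/q$.

*Upper bound.* Fix $\theta'\in(\theta,1)$. By (3) and (5), $c_{q\varepsilon_r}^2\le(2\theta+o(1))r$. So by (4) there is $\delta>0$ such that, for large $r$,
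$$
\mathbb P(Z_r>q\varepsilon_r)\le\mathbb P(\ell_{q\varepsilon_r}>\theta'r)+(1-e^{-\theta'r})^{\lfloor e^r\rfloor}\le e^{-\delta r}.
$$
We have $Z_r\le\|X-Y_1\|$, which has all moments by Fernique's theorem. The Cauchy–Schwarz inequality then gives
$$
\mathbb EZ_r^s\le(q\varepsilon_r)^s+O(e^{-\delta r/2}).
$$
Iterating the hypothesis gives $\varphi_*(\varepsilon)\ge\varphi(\varepsilon)\ge b\,\varepsilon^{-\alpha}$ for some $b,\alpha>0$ and all small $\varepsilon$. So $\varepsilon_r$ is at least a constant times $r^{-1/\alpha}$, and the error term is $o(\varepsilon_r^s)$. Hence $\limsup D(r,s)/\varepsilon_r\le q$. Now let $q\downarrow1$. ∎
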